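# Price-Setting Firms and the Global Stability of General Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents a model in which prices set by profit-maximizing firms converge to Walrasian prices from any starting point. Utilities are concave and technologies convex, with no restriction on substitutability, and all agents have perfect foresight. Trade passes through dealers who hold stocks and bear quadratic costs of storage and of changing prices. An equilibrium path exists, and on every such path prices converge to those of a Walrasian equilibrium with transfers, at every discount rate and every speed of adjustment. As agents become patient, average prices and trades approach a Walrasian equilibrium of the original endowments. Global stability extends to monopolistically competitive producers with nonlinear costs. It fails when these producers use Calvo pricing: any two distinct reset frequencies admit an economy with a periodic equilibrium.

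## 1 Introduction

Since Walras, the case for studying competitive equilibrium has rested on the presumption that markets find it. The classical defense of this presumption is tâtonnement, in which each price rises with the excess demand for its good. Tâtonnement converges when goods are gross substitutes (Arrow, Block and Hurwicz, 1959). But it can cycle when they are not (Scarf, 1960), and utility maximization places almost no restriction on it (Debreu, 1974). Moreover, as Arrow (1959) objected, the price changes it describes are nobody's decision. Smale (1998) made the introduction of price adjustment into general equilibrium theory the eighth of his problems for this century.

We study the following form of the problem. Suppose that optimizing agents set prices, and that trade, production and consumption go on while prices adjust. Can prices be shown to converge, from any starting point, in an arbitrary convex economy?

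Werning and Lorenzoni (2026) made the main advance on this question. They let firms set prices and let households plan over time, which removes income effects from the dynamics. Their benchmark global result, however, needs two further hypotheses. Price adjustment must be sufficiently slow relative to discounting, and a separability condition must prevent an imbalance in one market from spilling into others.

We obtain global convergence with no bound on the speed of adjustment and no separability across goods in preferences or technologies. In our model households buy from and sell to dealers, whose stocks absorb any imbalance. Each dealer chooses its price path to maximize profit, and pays a cost that is quadratic in the speed at which its price moves. On every equilibrium path, prices converge to a Walrasian price vector. This holds in Scarf's economy too. The same argument removes the speed restriction when prices are set by producers who face constant-elasticity demand and have arbitrary convex costs.

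The difficulty is that a forward-looking firm may cut its price while its good is in excess demand, because it foresees a glut. The usual Lyapunov argument, which signs the first derivative of a potential market by market, then fails. We sign the second derivative instead. On the clock $\tau=e^{\rho t}$, where $\rho$ is the discount rate, a suitable potential is a convex function of time. Finite present values prevent it from growing linearly, so it can only fall.

The form of the pricing friction matters. When producers reset prices at random dates, as in Calvo (1983), we construct economies that cycle forever. They have one household, no spillovers and a unique stationary equilibrium. Some further hypothesis, such as slow adjustment, is therefore indispensable for global stability under Calvo pricing.

### 1.1 Related literature

The closest work is Werning and Lorenzoni (2026, Proposition 5.4.A). From it we adopt the combination of price-setting firms, perfect foresight and constant marginal utilities of money. We rely on Tourky and Yannelis (2026, note 9) for the statement of its hypotheses, and we do not claim that our model contains theirs. The observation that a constant marginal utility of money stabilizes tâtonnement goes back to Bewley (1980).

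Processes that converge in general economies, from Smale (1976) to Tourky and Yannelis (2026), rely on an auctioneer. Hahn and Negishi (1962) and Fisher (1983) allow trade out of equilibrium, under postulated rules of adjustment or restrictions on expectations. As in their work, our limit depends on the trade that takes place on the way. Keisler (1996) and Cole and Fleischer (2008) use inventories to absorb imbalances, with prescribed pricing rules and restrictions on demand. Turnpike theorems such as Bewley's (1982) concern efficient paths with flexible prices and patient agents. Our dealers resemble the firms of Blinder (1982), with the adjustment cost of Rotemberg (1982) measured in price levels.

Convexity along trajectories is a familiar tool for second-order monotone evolution equations (Barbu, 1972) and for exponentially weighted variational problems (Rossi, Savaré, Segatti and Stefanelli, 2019). We use it for equations that need be neither monotone nor variational. Our existence proof follows Negishi (1960), and our counterexample builds a utility function by the method of Afriat (1967).

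### 1.2 Organization of the paper

Section 2 sets out the economy. Section 3 derives the pricing equations and the convexity lemma. Section 4 establishes global stability, and Section 5 shows that it fails under Calvo pricing. Section 6 concludes. All proofs are in Appendix A.

## 2 Model

We now describe an economy with $N$ goods and $H$ households in continuous time. Households take prices as given. Each market has a unit mass of identical shops, which set them.

### 2.1 Households and production

At each date household $h$ chooses a net trade $z_h$ from a compact convex set $Z_h\subset\mathbb R^N$. Its flow utility $U_h:Z_h\to\mathbb R$ is bounded, concave and upper semicontinuous. We write $z=\sum_h z_h$ and $Z=\sum_h Z_h$.

This description includes production. Let the household have a consumption set $X_h$, a continuous concave utility $u_h$, an endowment flow $e_h$, and a share $Y_h$ of the economy's production sets. Let these sets be closed and convex, and truncate them to a large cube as in Arrow and Debreu (1954). Then take $Z_h=X_h-e_h-Y_h$ and
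$$U_h(\zeta)=\max\{u_h(x):x\in X_h,\ x-e_h-\zeta\in Y_h\}.$$

Households discount at the rate $\rho>0$, and they borrow and lend at the nominal interest rate $\rho$. The marginal utility of money of household $h$ is therefore a constant $1/w_h$, which is determined in equilibrium. At prices $P$ the household maximizes $w_hU_h(\zeta)-P\cdot\zeta$ over $Z_h$. We write $\mathcal D(P)$ for the set of sums of these maximizers, the aggregate *Frisch demand*. It has a closed graph.

Shops use labor, which is not one of the $N$ goods. A unit of shop labor consists of one hour from each household, and an hour costs one unit of utility. At reservation wages a unit thus costs $\sum_hw_h$. Monetary policy anchors the price level by fixing this cost at one.

### 2.2 Dealers and producers

A shop in market $n$ takes the market price $P_n(t)$ and the market demand $z_n(t)$ as given. It chooses a locally absolutely continuous price path $p$ with $p(0)=P_n^0$ and $\int_0^\infty e^{-\rho t}\dot p^2dt<\infty$. Changing the price takes $\theta_n\dot p^2/2$ units of labor, where $\theta_n>0$. Each market is of one of two kinds.

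In a *dealer market*, shops buy and sell at their posted price and produce nothing. A dealer who posts $p\in\mathbb R$ receives net orders
$$d=z_n-k_n(p-P_n),\qquad k_n>0,$$
where $P_n$ is the mean posted price. This demand arises when spreading orders unevenly across shops costs $1/(2k_n)$ times their variance. The dealer's stock obeys $\dot I=-d$, from a given $I_n(0)$. The dealer has a target stock $\bar I_n$ and maximizes
$$\int_0^\infty e^{-\rho t}\Big[p\,d-\frac{b_n}{2}(I-\bar I_n)^2-\frac{\theta_n}{2}\dot p^2\Big]dt,\qquad b_n>0. \tag{1}$$
A negative stock is a backlog. Theorem 1 shows that no backlog occurs when target and initial stocks are large.

In a *producer market*, shops make varieties of the good from labor. A producer who posts $p>0$ receives orders $d=z_n(p/P_n)^{-\varepsilon_n}$, where $\varepsilon_n>1$ and $P_n$ is the constant-elasticity price index. Filling the orders takes $c_n(d)$ units of labor, where $c_n$ is increasing, convex and continuously differentiable on $[0,\infty)$. The producer maximizes
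$$\int_0^\infty e^{-\rho t}\Big[p\,d-c_n(d)-\frac{\theta_n}{2}\dot p^2\Big]dt. \tag{2}$$
We write $\mu_n=\varepsilon_n/(\varepsilon_n-1)$ for its markup.

### 2.3 Equilibrium

The shops' net revenue $P\cdot z$ returns to households as wages and lump-sum dividends. In present value, household $h$ receives a share $s_h\ge0$ of it, with $\sum_hs_h=1$.

**Definition 1 (Equilibrium).** An equilibrium consists of weights $w_h>0$ that sum to one, shares $s_h$, a price path with $P(0)=P^0$, and measurable trades $z_h(t)$, such that:

1. $z_h(t)$ maximizes $w_hU_h(\zeta)-P(t)\cdot\zeta$ over $Z_h$ at almost every date;
2. $\int_0^\infty e^{-\rho t}P\cdot z_h\,dt=s_h\int_0^\infty e^{-\rho t}P\cdot z\,dt$ for every $h$;
3. every shop in market $n$ posts $P_n(t)$, and none gains by changing its price path on a bounded interval of time.

Conditions 1 and 2 imply that each household maximizes lifetime utility within its budget. For dealers, condition 3 is equivalent to full optimality (Lemma 2). We maintain two assumptions throughout.

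**Assumption 1 (Interior trade).** $Z$ has an interior point $z^\circ$ with $z_n^\circ=0$ in every dealer market.

**Assumption 2 (Producers have customers).** In every producer market $n$, each $Z_h$ lies in $\{\zeta_n\ge0\}$. Moreover, $z_n>0$ for every $z\in\mathcal D(P)$, at all prices and all positive weights.

Assumption 1 holds in an exchange economy served by dealers if every good has a positive total endowment. Assumption 2 is an Inada condition, and it is vacuous when all shops are dealers.

## 3 The Analytical Framework

We now reduce the equilibrium conditions to a convex potential and a system of second-order equations. We write
$$\mathcal Ly:=\rho\dot y-\ddot y,$$
and we fix a number $B$ larger than every $|\zeta|$ with $\zeta\in Z$.

### 3.1 The potential

Call $P$ a *stationary price* for the weights $w$ if some $z\in\mathcal D(P)$ has $z_n=0$ in dealer markets and $P_n=\mu_nc_n'(z_n)$ in producer markets. Define
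$$V(P)=\sum_h\max_{\zeta\in Z_h}\{w_hU_h(\zeta)-P\cdot\zeta\},\qquad \Pi_n(p)=\max_{0\le d\le B}\{pd-\mu_nc_n(d)\},$$
$$\Phi(P)=V(P)+\sum_{\text{producer }n}\Pi_n(P_n).$$

**Lemma 1 (Stationary prices minimize the potential).** *The function $\Phi$ is convex and Lipschitz, and its minimizers are the stationary prices. There are constants $\eta,C>0$, independent of $w$ and $\rho$, such that $\Phi(P)\ge\eta|P|-C$.*

*Proof in Appendix A.1.*

### 3.2 The pricing equations

The shadow value of a unit of a dealer's stock is
$$q_n(t)=b_n\int_t^\infty e^{-\rho(s-t)}\big(\bar I_n-I_n(s)\big)ds. \tag{3}$$
Since $|\dot I_n|=|z_n|<B$, it grows at most linearly in $t$. We call $g_n=q_n-P_n$ the dealer's *price gap*.

**Lemma 2 (Pricing equations).** *In equilibrium, $P$ and $q$ have locally Lipschitz derivatives, and at almost every date*
$$\theta_n\mathcal LP_n=z_n+k_ng_n,\qquad \mathcal Lq_n=b_nz_n\qquad\text{in dealer markets}, \tag{4}$$
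$$\theta_n\mathcal LP_n=(\varepsilon_n-1)\frac{z_n}{P_n}\big(\mu_nc_n'(z_n)-P_n\big)\qquad\text{in producer markets}. \tag{5}$$
*Conversely, an admissible path $P_n$ that satisfies (3) and (4) maximizes (1) among all admissible paths.*

*Proof in Appendix A.2.*

### 3.3 Convexity in discounted time

The operator $\mathcal L$ is the same in every market, because all shops discount at the same rate. Their adjustment costs only scale the right-hand sides of (4) and (5). The next lemma exploits this.

**Lemma 3 (Foresight preserves convex Lyapunov functions).** *Let $\Psi:\mathbb R^d\to\mathbb R$ be convex and bounded below. Let $Y:[0,\infty)\to\mathbb R^d$ have a locally Lipschitz derivative, with $\int_0^\infty e^{-\rho t}|\Psi(Y)|dt<\infty$. Suppose that measurable functions $G(t)\in\partial\Psi(Y(t))$ and $Q(t)\ge0$ satisfy $G\cdot\mathcal LY\le-Q$ almost everywhere. Then $\Psi(Y(t))$ is nonincreasing, and*
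$$\int_0^\infty\frac{1-e^{-\rho t}}{\rho}\,Q(t)\,dt\le\Psi(Y(0))-\inf\Psi. \tag{6}$$

*Proof in Appendix A.3.*

The hypothesis is the inequality one would check for a myopic process, with $\dot Y$ in place of $\mathcal LY$. A convex Lyapunov function for the myopic process is thus a Lyapunov function for the forward-looking one, however fast prices move.

## 4 Stability under Costly Price Adjustment

We now apply Lemma 3 to the potential, augmented by the dealers' price gaps:
$$\Psi(P,g)=\Phi(P)+\sum_{\text{dealer }n}\frac{m_n}{2}g_n^2,\qquad m_n=\frac{k_n}{1+b_n\theta_n}. \tag{7}$$

### 4.1 Global stability

**Theorem 1 (Equilibrium is globally stable at every speed of adjustment).** *Fix any positive $\rho,\theta_n,k_n,b_n$ and any initial prices and stocks. In every equilibrium:*

1. *$\Psi(P(t),g(t))$ decreases to $\min\Phi$, and the distance from $P(t)$ to the set of stationary prices tends to zero;*
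2. *$\int_0^\infty z_n^2\,dt<\infty$ in every dealer market;*
3. *prices and stock gaps $I_n-\bar I_n$ are bounded. Given the initial stock gaps, the bound is common to all equilibria and independent of the targets $\bar I_n$.*

*Proof in Appendix A.4.*

The theorem assumes no bound on the price path and does not require equilibrium to be unique. When all shops are producers, it gives global stability of a fully nonlinear multisector sticky-price economy with arbitrary concave preferences over the goods.

### 4.2 Convergence to Walrasian equilibrium

When all shops are dealers, no markup survives in the long run. A dealer whose purchases equal its sales gains nothing at the margin by raising its price. The stationary prices are then exactly Walrasian. For existence we add a standard condition.

**Assumption 3 (Survival and nonsatiation).** Each $Z_h$ contains $0$ and a trade $\zeta$ with $P^0\cdot\zeta<0$. No allocation of trades that sum to zero gives any household the maximum of $U_h$ on $Z_h$.

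The *wealth* of household $h$ is the most it can earn by selling,
$$\omega_h=\int_0^\infty e^{-\rho t}\max_{\zeta\in Z_h}\big(-P(t)\cdot\zeta\big)\,dt.$$
It depends on prices and not on the household's choices.

**Theorem 2 (Dealers lead the economy to Walrasian prices).** *Let all shops be dealers, and let Assumption 3 hold.*

1. *An equilibrium exists, with shares $s_h$ proportional to wealth.*
2. *In every equilibrium $P(t)$ converges to a single vector $P^*$, and $V(P(t))-\min V=o(1/t)$. The vector $P^*$ is a Walrasian price with transfers: there are trades $z_h^*$ that sum to zero, each of which maximizes $U_h$ among the trades in $Z_h$ that cost no more at $P^*$.*

*Proof in Appendix A.5.*

Scarf's economy has three households. Household $h$ owns one unit of good $h$ and has utility $\min\{x_h,x_{h+1}\}$, with indices taken modulo three. With consumption sets $[0,2]^3$ and positive initial prices, it satisfies every hypothesis of Theorem 2.

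Transfers appear because households accumulate debts and claims while prices adjust. The adjustment occupies a vanishing part of a patient household's horizon, and so its effect on budgets disappears with discounting.

**Proposition 1 (Patience restores the original budgets).** *Under the hypotheses of Theorem 2, let $0$ be interior to each $Z_h$. Take any sequence of equilibria with $\rho\to0$ and all other data fixed. The averages $\rho\int_0^\infty e^{-\rho t}\big(P,(z_h)_h\big)dt$ are bounded, and each of their limit points is a Walrasian equilibrium without transfers.*

*Proof in Appendix A.6.*

## 5 Instability under Calvo Pricing

We now replace the adjustment cost by random opportunities to reset prices. There is one household, so $w=1$. All shops are producers, with a common elasticity $\varepsilon$, markup $\mu$, and costs
$$c_n(d)=\frac{d^{1+\varphi}}{\mu(1+\varphi)\sigma_n^{\varphi}},$$
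where $\varphi>0$ and $\sigma_n>0$ is the scale of the market. A shop in market $n$ may reset its price, at no cost, at Poisson rate $\lambda_n$. It then chooses the price that maximizes expected discounted profit until its next opportunity.

**Theorem 3 (Calvo pricing admits permanent cycles).** *Fix any $\rho>0$, $\varepsilon>1$ and $\varphi>0$, and any two frequencies $\lambda_1>\lambda_2>0$. There is an economy with finitely many markets, each using one of these frequencies, and with a continuous, strictly increasing and strictly concave utility, such that:*

1. *Assumptions 1 and 2 hold, and the stationary price is unique;*
2. *from a suitable initial distribution of posted prices, there is a perfect-foresight equilibrium in which the price indices are periodic and not constant.*

*Proof in Appendix A.7.*

A Calvo firm weights each future date by the demand it expects then. While demand is dormant, all firms that reset aim at the next busy season, and the price index drifts toward their common choice at the rate $\lambda_n$. In our cycle the fast market drifts up during the dormant season and the slow market drifts down. The two goods together are then dearer during that season than at either end of it. A household that regards them as complements stays away, which confirms the firms' forecast.

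The utility function is constructed after the frequencies are fixed. The theorem is therefore consistent with results that fix the economy and then take adjustment to be slow.

## 6 Conclusion

Optimizing price setters can lead an arbitrary convex economy to Walrasian prices, from any starting point and at any speed. Two ingredients produce this result. Households that smooth their spending over time generate a convex potential, and firms that discount at a common rate make a Lyapunov function built from it convex in time. Calvo pricing keeps the first ingredient and loses the second.

The results have definite limits. We assume perfect foresight and do not explain how it is learned. The adjustment cost is quadratic in the change of the price level, and the proof does not cover costs quadratic in percentage changes. Dealers face linear demand and quadratic storage costs, and price-setting producers use only labor. Finally, we prove convergence for both kinds of shop, but existence only for dealers.

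## Appendix A: Mathematical Appendix

We write $L^2_\rho$ for $L^2([0,\infty),e^{-\rho t}dt)$, and $c,C$ for positive constants that may change from line to line. If $f(0)=0$, integration by parts gives $\rho\int_0^Te^{-\rho t}f^2\le2\int_0^Te^{-\rho t}|f\dot f|$. Hence
$$\|f\|_{L^2_\rho}\le\frac2\rho\|\dot f\|_{L^2_\rho}. \tag{8}$$
In particular, every admissible price path lies in $L^2_\rho$.

### A.1 Proof of Lemma 1

**Proof.** Each term of $\Phi$ is a maximum of affine functions with bounded slopes, so it is convex and Lipschitz. By conjugate duality and the sum rule, $\partial V(P)=-\mathcal D(P)$, and $\partial\Pi_n(p)$ is the set of maximizers in the definition of $\Pi_n$.

Thus $0\in\partial\Phi(P)$ exactly when some $z\in\mathcal D(P)$ has $z_n=0$ for dealers and $z_n\in\partial\Pi_n(P_n)$ for producers. In a producer market $0<z_n<B$, so the last condition is $P_n=\mu_nc_n'(z_n)$.

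Let $Z$ contain the ball of radius $\eta$ around $z^\circ$. Utilities are bounded and the weights sum to one, so
$$V(P)\ge\max_{\zeta\in Z}(-P\cdot\zeta)-C\ge\eta|P|-P\cdot z^\circ-C.$$
Adding $\Pi_n(P_n)\ge P_nz_n^\circ-\mu_nc_n(z_n^\circ)$ over producer markets gives the bound. ∎

### A.2 Proof of Lemma 2

**Proof.** We drop the index $n$. Let a dealer post $P+\delta f$, where $f$ is smooth with compact support in $(0,\infty)$. Its orders change by $-\delta kf$, and its stock changes by $\delta k\int_0^tf$. By Fubini's theorem and (3), the derivative of (1) at $\delta=0$ is
$$\int_0^\infty e^{-\rho t}\big[(z-kP+kq)f-\theta\dot P\dot f\big]dt.$$
It vanishes for all such $f$ exactly when $\theta\mathcal LP=z+kg$ in the sense of distributions. The right side is locally bounded, so $\dot P$ is locally Lipschitz. Differentiating (3) gives $\dot q=\rho q-b(\bar I-I)$. Differentiating again, with $\dot I=-z$, gives $\mathcal Lq=bz$.

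For the converse, apply (8) to the price and to the stock. It shows that (1) is a continuous concave quadratic function of $\dot p\in L^2_\rho$. The variations above are dense among all admissible variations in the norm $\|\dot f\|_{L^2_\rho}$. So a path at which all these derivatives vanish is a maximizer.

For a producer, the derivative of $pd-c(d)$ at $p=P$ is $(1-\varepsilon)z+\varepsilon zc'(z)/P$. This is the right side of (5), and the same variation gives that equation. ∎

### A.3 Proof of Lemma 3

The change of clock turns $-\mathcal L$ into a positive multiple of the second derivative.

**Proof.** For $\tau=e^{\rho t}\ge1$ put $X(\tau)=Y(t)$ and $f(\tau)=\Psi(X(\tau))$, and read $G$ and $Q$ as functions of $\tau$. Then $X''=-\mathcal LY/(\rho\tau)^2$ almost everywhere. The subgradient inequality gives
$$f(\tau+\delta)+f(\tau-\delta)-2f(\tau)\ge G(\tau)\cdot\big[X(\tau+\delta)+X(\tau-\delta)-2X(\tau)\big].$$
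Divide by $\delta^2$, integrate against a nonnegative test function, and let $\delta\to0$. Both $G$ and the difference quotients of $X$ are locally bounded, so dominated convergence gives
$$f''\ge G\cdot X''\ge Q/(\rho\tau)^2\ge0$$
in the sense of distributions. Hence $f$ is convex.

If $f$ had a positive slope anywhere, it would grow at least linearly. This is impossible, because $\int_1^\infty|f|\tau^{-2}d\tau=\rho\int_0^\infty e^{-\rho t}|\Psi(Y)|dt<\infty$. So $f$ is nonincreasing, and
$$-f'(\tau)\ge\int_\tau^\infty \frac{Q(u)}{(\rho u)^2}\,du$$
almost everywhere. Integrating over $\tau\ge1$ gives
$$f(1)-\inf\Psi\ge\int_1^\infty\frac{u-1}{(\rho u)^2}Q(u)\,du,$$
which is (6) after the substitution $u=e^{\rho t}$. ∎

### A.4 Proof of Theorem 1

We verify the hypothesis of Lemma 3 one market at a time. The bound (6) then yields a sequence of dates along which prices approach a minimizer of $\Phi$, and monotonicity extends the conclusion to all dates.

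**Proof.** Take $Y=(P,g)$ and $\Psi$ as in (7). The function $\Psi$ is convex, bounded below, and of at most quadratic growth. Since $P,q\in L^2_\rho$, the integrability condition of Lemma 3 holds.

Let $S_n(t)$ be the right derivative of $\Pi_n$ at $P_n(t)$. Because $-z\in\partial V(P)$, a subgradient $G$ of $\Psi$ has components $(-z_n,m_ng_n)$ in a dealer market and $S_n-z_n$ in a producer market. We compute the contribution of each market to $G\cdot\mathcal LY$, dropping the index $n$.

In a dealer market, (4) gives $\mathcal Lg=bz-(z+kg)/\theta$. The definition of $m$ gives $z+kg=(z+mg)+b\theta mg$. Therefore
$$-z\,\mathcal LP+mg\,\mathcal Lg=-\frac{(z+mg)(z+kg)}{\theta}+bmgz=-\frac{(z+mg)^2}{\theta}-bm^2g^2.$$
Call the last expression $-Q_n$. It is a negative definite quadratic form, so
$$Q_n\ge c\,(z_n^2+g_n^2), \tag{9}$$
with $c$ independent of $\rho$ and $w$.

In a producer market put $\gamma=\Pi(P)-Pz+\mu c(z)\ge0$. Since $\Pi(P)=PS-\mu c(S)$ and the cost function is convex, $\gamma\le(z-S)(\mu c'(z)-P)$. Hence (5) gives
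$$(S-z)\,\mathcal LP\le-\frac{(\varepsilon-1)z}{\theta P}\,\gamma=:-Q_n.$$

Lemma 3 applies with $Q=\sum_nQ_n$. So $\Psi$ is nonincreasing along the path, and $\int_1^\infty Q\,dt<\infty$. Together with (9) and the boundedness of $z$, this proves part 2.

We next prove part 3. Since $|\dot I_n|<B$, equation (3) gives
$$\big|\rho q_n(t)/b_n-(\bar I_n-I_n(t))\big|\le B/\rho. \tag{10}$$
At $t=0$ this bounds $q(0)$, and hence the initial value of $\Psi$, uniformly over equilibria and targets. Monotonicity and Lemma 1 then bound $P$, $g$ and $q$ at all dates, and (10) bounds the stock gaps.

For part 1, choose dates $t_j\to\infty$ with $z(t_j)\in\mathcal D(P(t_j))$ and $Q(t_j)\to0$. Along a subsequence, $P(t_j)\to P^\infty$ and $z(t_j)\to z^\infty\in\mathcal D(P^\infty)$. In dealer markets (9) gives $z_n^\infty=0$ and $g_n(t_j)\to0$. In producer markets $z_n^\infty>0$ by Assumption 2, and prices are bounded above. So $\gamma_n(t_j)\to0$, which means that $z_n^\infty\in\partial\Pi_n(P_n^\infty)$.

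Thus $0\in\partial\Phi(P^\infty)$, and $\Psi\to\min\Phi$ along the dates $t_j$. By monotonicity the same holds as $t\to\infty$. Therefore $g(t)\to0$, and every limit point of the bounded path $P(t)$ minimizes $\Phi$. ∎

### A.5 Proof of Theorem 2

We prove convergence first, by an argument in the manner of Opial (1967). Existence then follows from a fixed point in trades and weights, where convergence is what keeps the weights positive. Throughout, $\Phi=V$.

**Proof of part 2.** Let $P^*$ be any minimizer of $V$. For a constant $\Lambda>0$ consider the convex function
$$\Psi^*(P,g)=\Lambda\Psi(P,g)+\sum_n\frac{(P_n+g_n-P_n^*)^2}{2b_n}.$$
Since $\mathcal Lq_n=b_nz_n$, the new sum contributes $(q-P^*)\cdot z$ to $G\cdot\mathcal LY$. Because $-z\in\partial V(P)$,
$$(q-P^*)\cdot z=(P-P^*)\cdot z+g\cdot z\le-\big(V(P)-\min V\big)+|g||z|.$$
By (9), for $\Lambda$ large the total $G\cdot\mathcal LY$ is at most $-(\Psi-\min V)$. Lemma 3 now shows that $\Psi^*$ is nonincreasing along the path and that $\Psi-\min V$ is integrable over time. A nonincreasing integrable function is $o(1/t)$, which gives the rate.

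Both $\Psi^*$ and $\Psi$ converge along the path. So $\sum_n(q_n(t)-P_n^*)^2/b_n$ converges for every minimizer $P^*$. Choose $P^*$ to be a limit point of $P(t)$. Since $g\to0$, the limit of this sum is zero, and hence $P(t)\to P^*$.

By Lemma 1 there are maximizers $z_h^*$ of $w_hU_h(\zeta)-P^*\cdot\zeta$ that sum to zero. Since $w_h>0$, any $\zeta\in Z_h$ with $P^*\cdot\zeta\le P^*\cdot z_h^*$ has $U_h(\zeta)\le U_h(z_h^*)$. ∎

The proofs that $P(t)$ converges to a minimizer of $V$ and that $\int_0^\infty|z|^2dt<\infty$ used only condition 1 of Definition 1, admissibility, and (3)–(4). They remain valid when budgets do not balance and some weights are zero.

**Proof of part 1.** Let $\mathcal Z_h$ be the set of measurable paths in $Z_h$, with the weak topology of $L^2_\rho$. It is convex, compact and metrizable. Let $\Delta$ be the closed simplex of weights.

*Prices.* Given trades, define $I_n(t)=I_n(0)-\int_0^tz_n$, and define $q_n$ by (3). Let $r_n>0$ solve $\theta_nr_n(\rho+r_n)=k_n$, so that
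$$\theta_n\mathcal L+k_n=\theta_n(\rho+r_n-\partial_t)(\partial_t+r_n). \tag{11}$$
Define $P_n$ by $P_n(0)=P_n^0$ and
$$\dot P_n+r_nP_n=\frac1{\theta_n}\int_t^\infty e^{-(\rho+r_n)(s-t)}\big(z_n+k_nq_n\big)(s)\,ds.$$
Then $|P|+|\dot P|\le C(1+t)$ uniformly over trades, and (4) holds by (11). By Lemma 2 these prices are optimal for the dealers.

If trades converge weakly, then $I$, $q$ and $P$ converge pointwise. The linear bound then gives convergence of $P$ in the norm of $L^2_\rho$.

*The fixed point.* Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_\rho$. Each $\omega_h$ is continuous in $P\in L^2_\rho$. It is positive by Assumption 3, because the price path is continuous and starts at $P^0$. Put
$$s_h=\frac{\omega_h}{\sum_j\omega_j},\qquad E_h=\langle P,z_h\rangle-s_h\langle P,z\rangle.$$
The overspending terms $E_h$ are continuous functions of the trades, and they sum to zero.

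To each point $((z_h),w)$ of $\prod_h\mathcal Z_h\times\Delta$ assign the points $((z_h'),w')$ such that

- $z_h'$ maximizes $\int_0^\infty e^{-\rho t}[w_hU_h(z_h')-P\cdot z_h']dt$ over $\mathcal Z_h$, and
- $w'$ minimizes $\sum_hw_h'E_h$ over $\Delta$.

The utility integral is concave. It is upper semicontinuous in norm by Fatou's lemma, and hence weakly upper semicontinuous. The first objective is therefore upper semicontinuous jointly in $(z_h',w_h,P)$, and it is continuous in $(w_h,P)$ for fixed $z_h'$. So the correspondence has nonempty convex values and a closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point. By measurable selection, a maximizer of the integral maximizes the integrand almost everywhere, so condition 1 of Definition 1 holds there.

*The weights are positive.* At the fixed point, $P(t)$ converges to a minimizer $P^*$ of $V$, and $\int_0^\infty|z|^2dt<\infty$. We have $P^*\ne0$. Otherwise Lemma 1 would give trades that sum to zero and satiate a household of positive weight, contrary to Assumption 3.

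Put $\Omega=\sum_j(\omega_j+\langle P,z_j\rangle)\ge0$. If $\Omega=0$, then $z(t)$ minimizes $P(t)\cdot\zeta$ over $Z$ at almost every date. Since $Z$ contains a ball of radius $\eta$ around $0$, this forces $|z(t)|\ge\eta$ whenever $P(t)\neq0$, and so for almost all large $t$. That contradicts $\int_0^\infty|z|^2dt<\infty$. Hence $\Omega>0$.

Suppose that $w_h=0$ for some $h$. Then $\langle P,z_h\rangle=-\omega_h$, so $E_h=-s_h\Omega<0$. This applies to every household of zero weight. Every household of positive weight has the smallest value of $E_j$, which is then negative too. This contradicts $\sum_jE_j=0$.

So all weights are positive. The $E_h$ are then all equal, and hence zero, which is condition 2 of Definition 1. ∎

### A.6 Proof of Proposition 1

The bound (10) on $q(0)$ deteriorates as $\rho\to0$. We first replace it with a uniform bound, by showing that a large initial shadow value would make $q$ diverge.

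**Proof.** All constants below are independent of $\rho\in(0,1]$ and of the equilibrium. By (4),
$$(\theta_n\mathcal L+k_n)g_n=(b_n\theta_n-1)z_n.$$
Since $g_n$ is bounded, the factorization (11) gives $|g_n(t)|\le|g_n(0)|e^{-r_nt}+C$. Here $r_n\ge r$ for some $r>0$ that does not depend on $\rho$.

Put $M=|q(0)|$ and $W=\sum_nq_n^2/(2b_n)$, and suppose that $M\ge1$. Lemma 1 gives $-P\cdot z=V(P)-\sum_hw_hU_h(z_h)\ge\eta|P|-C$. Hence
$$\ddot W-\rho\dot W\ge-q\cdot z=-P\cdot z-g\cdot z\ge\eta|q|-C-CMe^{-rt}.$$
Also $\dot W(0)\ge-CM$, because $\dot q_n(0)=\rho q_n(0)-b_n(\bar I_n-I_n(0))$.

As long as $W\ge W(0)/2$, we have $|q|\ge cM$. For $M$ large, integration then gives
$$e^{-\rho t}\dot W(t)\ge M\Big[c_1\frac{1-e^{-\rho t}}{\rho}-C_1\Big]$$
with fixed constants $c_1,C_1>0$. Put $t_1=4C_1/c_1$, and let $\rho\le1/t_1$. On $[0,t_1]$ the function $W$ falls by at most $eC_1t_1M$. For $M$ large this is less than $W(0)/2$, since $W(0)\ge cM^2$. For $t\ge t_1$ the bracket is at least $C_1$. So $W$ never falls to $W(0)/2$, and it tends to infinity, contrary to Theorem 1. Therefore $|q(0)|\le C$ for all small $\rho$.

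The initial value of $\Psi$ is now uniformly bounded. So $|P(t)|\le C$, and (6) and (9) give $\int_1^\infty|z|^2dt\le C$. Write $\overline f=\rho\int_0^\infty e^{-\rho t}f\,dt$. The Cauchy–Schwarz inequality gives $\overline{|z|}=O(\sqrt\rho)$. The budgets then give $\overline{P\cdot z_h}=s_h\overline{P\cdot z}\to0$.

Average condition 1 of Definition 1 and apply Jensen's inequality. For every $\zeta\in Z_h$,
$$w_hU_h(\overline{z_h})-\overline{P\cdot z_h}\ge w_hU_h(\zeta)-\overline P\cdot\zeta.$$
Pass to a subsequence along which $(w,\overline P,\overline{z_h})\to(w^*,P^*,z_h^*)$. Then $\sum_hz_h^*=0$, and upper semicontinuity gives
$$w_h^*U_h(z_h^*)\ge w_h^*U_h(\zeta)-P^*\cdot\zeta\qquad\text{for all }\zeta\in Z_h. \tag{12}$$
Taking $\zeta=z_h^*$ gives $P^*\cdot z_h^*\ge0$. These values sum to zero, so each is zero.

Nonsatiation and (12) give $P^*\ne0$. Since $0$ is interior to $Z_h$, inequality (12) then rules out $w_h^*=0$. So (12) shows that $z_h^*$ maximizes $U_h$ subject to $P^*\cdot\zeta\le0$. ∎

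### A.7 Proof of Theorem 3

Any periodic demand determines periodic Calvo prices in a single market. We choose demands in two markets so that their joint cost is lowest at their actual timing and higher under every shift in time. We then take many copies of the pair, spread evenly over the cycle, and build a utility function that rationalizes all of these demands.

**Proof.** All functions of time below have period $2$.

*Step 1: one market.* Take a market of unit scale and frequency $\lambda$, and put $\kappa=\rho+\lambda$. Define the forward and backward averages
$$(\mathcal Kf)(t)=\int_0^\infty\kappa e^{-\kappa s}f(t+s)ds,\qquad(\mathcal Jf)(t)=\int_0^\infty\lambda e^{-\lambda s}f(t-s)ds.$$
Then $\mathcal Kf$ is the unique periodic solution of $y-\dot y/\kappa=f$, and $\mathcal Jf$ is the unique periodic solution of $y+\dot y/\lambda=f$.

A shop with price $p$ sells $Ap^{-\varepsilon}$, where $A=zP^\varepsilon$. A shop that resets therefore maximizes
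$$p^{1-\varepsilon}\,\mathcal KA-\frac{p^{-\varepsilon(1+\varphi)}}{\mu(1+\varphi)}\,\mathcal K(A^{1+\varphi}).$$
The derivative is $(\varepsilon-1)p^{-\varepsilon}\big[p^{-1-\varepsilon\varphi}\mathcal K(A^{1+\varphi})-\mathcal KA\big]$. It changes sign once, from positive to negative, so the optimal reset price $x$ is unique. The market is described by
$$x^{1+\varepsilon\varphi}=\frac{\mathcal K(A^{1+\varphi})}{\mathcal KA},\qquad P^{1-\varepsilon}=\mathcal J(x^{1-\varepsilon}),\qquad z=AP^{-\varepsilon}. \tag{13}$$
Here the initial posted prices are those left by the periodic history.

Every bounded measurable $A\ge0$ that is not almost everywhere zero determines a periodic solution of (13). If $A$ is smooth and positive, so are $P$ and $z$. In a market of scale $\sigma$, the same prices go with the demand $\sigma z$. Define
$$R_A(s)=\int_0^2z(t)\big[P(t+s)-P(t)\big]dt.$$

The function $R_A$ depends continuously on $A$ in the following sense. Let uniformly bounded $A^j\ge0$ converge to $A$ in $L^1$. By (13), $x^j\to x$ in $W^{1,1}$, $P^j\to P$ in $W^{2,1}$, and $z^j\to z$ boundedly in $L^1$. Since $\ddot P$ is bounded, $R_{A^j}\to R_A$ in $C^2$.

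*Step 2: small price cycles.* Let $\chi$ be the periodic function that equals $0$ on $(0,1)$ and $1$ on $(1,2)$. Let $u$ be any smooth periodic function such that $\xi=u+\dot u/\lambda$ is constant on $[0,1]$. Put
$$a=(1+\varepsilon\varphi)\Big(\xi\chi-\frac{\dot\xi\,\mathcal K\chi}{\kappa}\Big).$$
The function $a$ vanishes on $(0,1)$. The function $y=(1+\varepsilon\varphi)\,\xi\,\mathcal K\chi$ satisfies $y-\dot y/\kappa=a$, so $\mathcal Ka=y$.

For small $\delta>0$ take $A^\delta=\chi(1+\delta a)^{1/\varphi}$. The operator $\mathcal K$ maps $L^\infty$ boundedly into $W^{1,\infty}$, and $\mathcal K\chi$ is bounded away from zero. Hence
$$x^{1+\varepsilon\varphi}=1+\delta\frac{\mathcal K(aA^\delta)}{\mathcal KA^\delta}=1+\delta(1+\varepsilon\varphi)\xi+O(\delta^2)\quad\text{in }W^{1,\infty}.$$
Since $\mathcal J\xi=u$, it follows that $P=1+\delta u+O(\delta^2)$ in $W^{2,\infty}$, and that $z=\chi+O(\delta)$ in $L^\infty$. Therefore, as $\delta\to0$,
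$$\delta^{-1}R_{A^\delta}(s)\longrightarrow\int_0^1u-\int_s^{s+1}u\quad\text{in }C^2. \tag{14}$$

*Step 3: two markets.* On $[0,1]$ set
$$u_1(t)=\frac{1-e^{-\lambda_1t}}{1-e^{-\lambda_1}},\qquad u_2(t)=-\frac{1-e^{-\lambda_2t}}{1-e^{-\lambda_2}},\qquad\psi=u_1+u_2.$$
Each $u_i+\dot u_i/\lambda_i$ is constant there. As a nonzero combination of $1$, $e^{-\lambda_1t}$ and $e^{-\lambda_2t}$, the function $\psi$ has at most two zeros, counted with multiplicity. These are $0$ and $1$. Since $\lambda/(1-e^{-\lambda})$ is increasing, $\psi'(0)>0$. So $\psi>0$ on $(0,1)$, and $\psi'(1)<0$.

Extend $\psi$ to a smooth periodic function that is negative on $(1,2)$. Extend $u_1$ smoothly and periodically in any way, and put $u_2=\psi-u_1$.

Let $F_i$ be the limit in (14) for $u_i$ and the frequency $\lambda_i$. Then $F_1'(0)=-1$ and $F_2'(0)=1$. Their sum is
$$F(s)=\int_0^1\psi-\int_s^{s+1}\psi.$$
It is positive for $0<|s|\le1$, because within a period $\psi$ is positive exactly on $(0,1)$. Also $F(0)=F'(0)=0$ and $F''(0)=\psi'(0)-\psi'(1)>0$.

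By (14) and the continuity in Step 1, we can choose $\delta$, and then smooth positive $A_1,A_2$, so that each $\delta^{-1}R_{A_i}$ is as close to $F_i$ in $C^2$ as we wish. Let $(P_i,z_i)$ be the corresponding solutions of (13). Choose the scales $\sigma_1=1$ and $\sigma_2=-R_{A_1}'(0)/R_{A_2}'(0)$, the second of which is close to one. Then $R=\sigma_1R_{A_1}+\sigma_2R_{A_2}$ has $R(0)=R'(0)=0$, and $\delta^{-1}R$ is close to $F$ in $C^2$. Hence, for some $c_0>0$,
$$R(s)\ge c_0s^2\qquad\text{for }|s|\le1. \tag{15}$$
In particular, the prices $P_1$ and $P_2$ are not both constant.

*Step 4: many markets.* For an integer $M$, take $2M$ markets $(i,j)$, with $i\in\{1,2\}$ and $0\le j<M$. Market $(i,j)$ has frequency $\lambda_i$, scale $\sigma_i$, and
$$\mathbf P_{ij}(t)=P_i(t+2j/M),\qquad\mathbf z_{ij}(t)=\sigma_iz_i(t+2j/M).$$
All shops optimize, because (13) is invariant under shifts of time.

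Define $v(t)=\int_0^t\mathbf P\cdot\dot{\mathbf z}$. Integration by parts gives $v(2)=-MR'(0)=0$, so $v$ is periodic. Put
$$\Gamma(t,t')=v(t)+\mathbf P(t)\cdot\big(\mathbf z(t')-\mathbf z(t)\big)-v(t')=-\int_t^{t'}\!\!\int_t^{\beta}\dot{\mathbf P}(\alpha)\cdot\dot{\mathbf z}(\beta)\,d\alpha\,d\beta.$$
The expression $(2/M)\,\dot{\mathbf P}(\alpha)\cdot\dot{\mathbf z}(\beta)$ is a Riemann sum. As $M\to\infty$ it converges, uniformly in $(\alpha,\beta)$, to
$$\sum_i\sigma_i\int_0^2\dot P_i(\alpha+s)\,\dot z_i(\beta+s)\,ds=-R''(\alpha-\beta).$$
Since $R(0)=R'(0)=0$, integrating twice gives
$$\frac2M\Gamma(t,t')=R(t-t')+o(1)\,(t-t')^2,$$
uniformly in $t$ and $t'$. By (15) we can fix $M$ so large that
$$\Gamma(t,t')\ge c\,(t-t')^2\qquad\text{for }|t-t'|\le1. \tag{16}$$

*Step 5: the utility function.* Let $Z=[0,\bar z]^{2M}$ contain the curve $\mathbf z$ in its interior, and let $U_0(\zeta)=\sum_n\sqrt{\zeta_n}$. For $\nu>0$ define
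$$\ell_t(\zeta)=v(t)-\nu U_0(\mathbf z(t))+\big[\mathbf P(t)-\nu\nabla U_0(\mathbf z(t))\big]\cdot\big(\zeta-\mathbf z(t)\big),$$
$$U(\zeta)=\nu U_0(\zeta)+\min_t\ell_t(\zeta).$$
For small $\nu$ every $\ell_t$ has positive slopes, so $U$ is continuous, strictly increasing and strictly concave. Since $U_0$ is smooth on the interior of $Z$,
$$\ell_t(\mathbf z(t'))-\ell_{t'}(\mathbf z(t'))=\Gamma(t,t')-\nu\,O\big((t-t')^2\big).$$
By (16) this is nonnegative for $|t-t'|\le1$ when $\nu$ is small, and by periodicity it is then nonnegative for all $t$ and $t'$.

At $\zeta=\mathbf z(t')$ the minimum is therefore attained by $\ell_{t'}$. So $\mathbf P(t')$ is a supergradient of $U$ at $\mathbf z(t')$, and $\mathbf z(t')$ is the unique maximizer of $U(\zeta)-\mathbf P(t')\cdot\zeta$. The household receives all revenue, so its budget balances at every date. Thus $(\mathbf P,\mathbf z)$ is a periodic equilibrium with nonconstant prices.

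Assumption 1 holds because $Z$ has an interior. Assumption 2 holds because $U_0$ has infinite slope at zero in each coordinate, while $\min_t\ell_t$ is Lipschitz. Finally, the demand at a stationary price maximizes the strictly concave function $U(\zeta)-\mu\sum_nc_n(\zeta_n)$ on $Z$. That demand is therefore unique, and so is the stationary price $P_n=\mu c_n'(z_n)$. ∎
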